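\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A bounded K\"ahler potential for\\ BPS vortex-antivortex pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rom\~ao and Speight proved that the moduli space of vortex-antivortex pairs in the gauged $\PP^1$ model, on a round sphere of area $V$, has $L^2$ volume $(2\pi V)^2$ and is geodesically incomplete. A short proof of both statements is given, starting from the definition of the metric. The $L^2$ K\"ahler form differs from a product form by $\ddc K$, where $K$ is the action of the Taubes equation, and $K$ has bounded gradient because $|\tanh|\le 1$. Both results then follow by integration by parts. No localization formula, symmetry reduction or uniform elliptic estimate is required.

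The argument extends to every compact surface and all vortex numbers, where it establishes the volume formula conjectured by the same authors.
\end{abstract}

\noindent MSC2020: {\tt 53C80; 70S15, 32Q15}

\section{Introduction}

The gauged $\PP^1$ model \cite{Sch} on a compact oriented Riemannian surface $\Sigma$ couples a unitary connexion on a line bundle to a section which may take the value $\infty$. In a local unitary trivialization, the fields are a real one-form $a$ and a function $u$ with values in $\mathbb C\cup\{\infty\}$. BPS configurations solve the vortex equations
\begin{equation}\label{vortex}
\bar\partial u=\ri a^{0,1}u,\qquad *\rd a=\frac{1-|u|^2}{1+|u|^2}-\tau,
\end{equation}
where $\tau$ is a real parameter. The zeros of $u$ are called vortices, its poles antivortices, and both are called \emph{cores}. Gauge classes of solutions with $k_+$ zeros and $k_-$ poles form the moduli space $\M_{(k_+,k_-)}(\Sigma)$. Its $L^2$ metric is
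\begin{equation}\label{L2}
g_{L^2}(v,v)=\int_\Sigma\left(|\dot a|^2+\frac{4|\dot u|^2}{(1+|u|^2)^2}\right),
\end{equation}
where the variation $(\dot a,\dot u)$ representing $v$ is chosen orthogonal to all infinitesimal gauge transformations $(\rd\chi,\ri\chi u)$.

A vortex can approach an antivortex but cannot coincide with it, so the moduli space is noncompact when both are present. Rom\~ao and Speight \cite[\S5]{RS} showed that, on the round sphere $S^2_R$ of radius $R$ and with $\tau=0$, the space $\M_{(1,1)}(S^2_R)$ has volume $(2\pi\times4\pi R^2)^2$ and is incomplete. Their proof combines a localization formula, a classification of ${\rm SO}(3)$-invariant K\"ahler metrics, and a sequence of sign and Sobolev estimates for the fields and their derivative with respect to the separation. Garc\'ia Lara \cite[Ch.~4]{GL} allowed $\tau\neq0$, proved incompleteness for pairs on any compact surface, and computed their volume on round spheres and flat tori. His approach also rests on localization and on derivative estimates for the fields.

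Our proof replaces these steps by a single identity,
$$
\omega_{L^2}=\omega_0+\ddc K,
$$
in which $\omega_0$ extends smoothly over the missing configurations, while $K$ and $\rd K$ are bounded. The bound on $K$ gives the volume, and the bound on $\rd K$ gives incompleteness. The only result about vortices that we quote is the existence and uniqueness theorem which identifies the moduli space.

The idea of taking an action, evaluated on the solution, as a K\"ahler potential is well known. Chen and Manton \cite{CM} used a regularized action in this way for Abelian Higgs vortices, by analogy with work of Takhtajan and Zograf on the Liouville equation. See \cite{DDM} for curved surfaces, \cite{Eto} for linear non-Abelian models, and \cite{Bap} for a related fibre integral formula. What we add is the observation that the $\PP^1$ model has such a potential with a smooth integrand, and that its gradient is visibly bounded as opposite cores collide.

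The paper is arranged as follows. Section~\ref{sec:model} reduces the vortex equations and the metric to scalar form. Section~\ref{sec:pot} constructs $K$, and Section~\ref{sec:geom} deduces the theorems of Rom\~ao and Speight. Section~\ref{sec:gen}, which is not needed for those theorems, applies the same argument to their general volume conjecture.

\section{The gauged $\PP^1$ model on a sphere}\label{sec:model}

Until Section~\ref{sec:gen}, we take $\tau=0$, $k_\pm=1$ and $\Sigma=S^2_R\subset\mathbb R^3$, of area $V=4\pi R^2$. Let
$$
M=\{(p,q)\in\Sigma\times\Sigma:p\ne q\},
$$
and let $\omega_\pm$ be the area forms of the two factors. Our conventions are $\Delta=\operatorname{div}\nabla$ and $\ddc=2\ri\partial\bar\partial$. The letter $C$ denotes a positive constant which may change between occurrences.

For $x,y\in\Sigma$ with stereographic coordinates $z,z'$, put
$$
\rho(x,y):=\frac{|x-y|^2}{4R^2}=\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)}\in[0,1].
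$$
The second expression shows that, off the diagonal,
\begin{equation}\label{rho}
\ddc\log\rho=-\frac{4\pi}{V}(\omega_++\omega_-).
\end{equation}
In particular, $\Delta\log\rho=-4\pi/V$ in either variable.

Consider a solution with a vortex at $p$ and an antivortex at $q$, and set $h:=\log|u|$ (half of the function so named in \cite{RS}). Away from the cores, \eqref{vortex} reads
\begin{equation}\label{ah}
a=-*\rd h+\rd\arg u,\qquad \Delta h=\tanh h.
\end{equation}
Near a core $z_0$, the first vortex equation gives $u=e^w(z-z_0)^{\pm1}$ with $w$ smooth. Hence
$$
h=f+\tfrac12\log(P/Q),\qquad P:=\rho(\cdot,p),\quad Q:=\rho(\cdot,q),
$$
where $f$ is smooth on $\Sigma$ and satisfies the Taubes equation
\begin{equation}\label{taubes}
\Delta f=\tanh h=\frac{Pe^f-Qe^{-f}}{Pe^f+Qe^{-f}}.
\end{equation}
By the theorem of Sibner, Sibner and Yang \cite{SSY}, this equation has exactly one smooth solution for each $(p,q)\in M$, and the core positions identify $\M_{(1,1)}(S^2_R)$ with $M$.

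Since $P$ and $Q$ have no common zero, the right-hand side of \eqref{taubes} is smooth in all its arguments. The linearization $\Delta-\sech^2h$ is negative definite, hence invertible, so the implicit function theorem shows that $f$ is smooth on $\Sigma\times M$. The vortices themselves therefore form a smooth family. Explicitly, take the line bundle of the divisor $\{x=p\}-\{x=q\}$ on $\Sigma\times M$, the smooth Hermitian metric in which its canonical section has norm $e^h$, and the Chern connexion.

\subsection{The $L^2$ metric}

Any tangent vector $v=(\dot p,\dot q)$ to $M$ is the velocity at $t=0$, along the real axis, of a holomorphic curve $t\mapsto(p(t),q(t))$. Dots will denote this real derivative. Subscripts $t$ and $\bar t$ will denote the complex derivatives $\partial/\partial t$ and $\partial/\partial\bar t$ at a fixed point of $\Sigma$. The choice of gauge in the next proof goes back to Strachan \cite{Str} and Samols \cite{Sam}, and was adapted to this model in \cite[\S3]{RS}.

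\begin{lemma}\label{lem:metric}
$\displaystyle g_{L^2}(v,v)=4\int_\Sigma\left(|\nabla f_t|^2+\sech^2h\,|h_t|^2\right)$.
\end{lemma}

\begin{proof}
Take the smooth family of vortices along real $t$, and put $\eta:=\dot u/u$. Near a core we have $u=e^w(z-z_0(t))^{\pm1}$ with $w$ smooth in $(z,t)$. So both $\eta$ and $2h_t$ equal $\mp\dot z_0/(z-z_0)$ plus a smooth function there. Both also have real part $\dot h$. Their difference is thus a smooth imaginary function on $\Sigma$, and after a $t$-dependent gauge transformation we have $\eta=2h_t$.

Differentiating \eqref{ah}, we find that away from the cores
$$
\dot a=-*\rd\re\eta+\rd\im\eta,\qquad \Delta\eta=\sech^2h\;\eta,
$$
whence $\operatorname{div}\dot a=\sech^2h\,\im\eta$. Since $4|u|^2/(1+|u|^2)^2=\sech^2h$, the inner product of $(\dot a,\dot u)$ with $(\rd\chi,\ri\chi u)$ is
$$
\int_\Sigma\chi\left(-\operatorname{div}\dot a+\sech^2h\,\im\eta\right)=0.
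$$
Hence \eqref{L2} applies, and its second term is $4\int_\Sigma\sech^2h\,|h_t|^2$.

For the first term, write $\eta=2f_t+\eta_0$, where $\eta_0:=(\log(P/Q))_t$ is harmonic away from the cores. Then
\begin{equation}\label{hodge}
\dot a=-2*\rd\re f_t+2\,\rd\im f_t+\alpha,\qquad \alpha:=-*\rd\re\eta_0+\rd\im\eta_0 .
\end{equation}
The form $\alpha$ is smooth on $\Sigma$, because the other terms are, and it is closed and coclosed. So \eqref{hodge} is the Hodge decomposition of $\dot a$, and
$$
\|\dot a\|^2_{L^2}=4\|\nabla f_t\|^2_{L^2}+\|\alpha\|^2_{L^2}.
$$
On a sphere, the harmonic form $\alpha$ vanishes.
\end{proof}

\section{A bounded K\"ahler potential}\label{sec:pot}

Equation \eqref{taubes} is the Euler--Lagrange equation of an action, whose value at the solution defines a smooth function on $M$:
\begin{equation}\label{K}
K(p,q):=\int_\Sigma\left(\tfrac12|\nabla f|^2+\log\left(Pe^f+Qe^{-f}\right)\right).
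\end{equation}

\begin{proposition}\label{prop:K}
Let $\omega_0:=2\pi(\omega_++\omega_-)$. The $L^2$ metric is K\"ahler, with K\"ahler form
\begin{equation}\label{main}
\omega_{L^2}=\omega_0+\ddc K.
\end{equation}
The functions $K$ and $|\rd K|_{\omega_0}$ are bounded on $M$.
\end{proposition}

\begin{proof}
The integrand of \eqref{K} is smooth on $\Sigma\times M$. We may therefore differentiate under the integral sign, and it suffices to compute the derivatives away from the cores, which have measure zero. There
$$
\Lambda:=\log\left(Pe^f+Qe^{-f}\right)=\log(2\cosh h)+\tfrac12\log(PQ).
$$
Setting $m_\pm:=\frac12(1\pm\tanh h)\in[0,1]$, we obtain
\begin{align*}
\Lambda_t&=f_t\tanh h+m_+(\log P)_t+m_-(\log Q)_t,\\
\Lambda_{t\bar t}&=f_{t\bar t}\tanh h+m_+(\log P)_{t\bar t}+m_-(\log Q)_{t\bar t}+\sech^2h\,|h_t|^2 .
\end{align*}
By \eqref{taubes}, $\int_\Sigma(\nabla f\cdot\nabla\psi+\psi\tanh h)=0$ for every smooth $\psi$. The choice $\psi=1$ gives $\int_\Sigma m_\pm=V/2$. The choices $\psi=f_t$ and $\psi=f_{t\bar t}$ give
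\begin{align}
K_t&=\int_\Sigma\big(m_+(\log P)_t+m_-(\log Q)_t\big),\label{K1}\\
K_{t\bar t}&=\int_\Sigma\big(m_+(\log P)_{t\bar t}+m_-(\log Q)_{t\bar t}+|\nabla f_t|^2+\sech^2h\,|h_t|^2\big).\label{K2}
\end{align}

By \eqref{rho}, $4(\log P)_{t\bar t}=-4\pi|\dot p|^2/V$, and likewise for $Q$. So \eqref{K2} and Lemma~\ref{lem:metric} yield
$$
4K_{t\bar t}=-2\pi\left(|\dot p|^2+|\dot q|^2\right)+g_{L^2}(v,v),
$$
which is \eqref{main}.

Since $0\le m_\pm\le1$, Equation \eqref{K1} gives
$$
|\nabla_pK|\le\int_\Sigma|\nabla_p\log P|\le\int_{x\in\Sigma}\frac{2}{|x-p|}=8\pi R,
$$
and likewise for $q$. Moving one core at a time, along paths of bounded length which avoid the other core, we see that $K$ is bounded too.
\end{proof}

\section{$L^2$ geometry of vortex-antivortex pairs}\label{sec:geom}

In this section, the vortex equations enter only through Proposition~\ref{prop:K}.

\subsection{The volume of $\M_{(1,1)}(S^2_R)$}

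\begin{theorem}\label{thm:vol}
For $\tau=0$, the $L^2$ volume of $\M_{(1,1)}(S^2_R)$ is $(2\pi\times4\pi R^2)^2$.
\end{theorem}

This number is the volume of $\omega_0$, so we must show that a bounded potential does not change the volume. That principle is familiar from the pluripotential theory of Bedford and Taylor \cite{BT}. The case we need has an elementary proof, in the manner of the Chern--Levine--Nirenberg inequalities.

\begin{lemma}\label{lem:mass}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of complex dimension $n$. Let $\sigma:X\to[0,1]$ be smooth, with $\ddc\log\sigma\ge-C\omega_0$ on $M:=\{\sigma>0\}$. If $K$ is smooth and bounded on $M$, and $\omega:=\omega_0+\ddc K\ge0$, then $\int_M\omega^n=\int_M\omega_0^n$.
\end{lemma}

\begin{proof}
The functions $\zeta_\eps:=\max(0,1+\eps\log\sigma)^3$ are $C^2$, have compact support in $M$, and increase to $1$ as $\eps\downarrow0$. Each is a convex function of $\log\sigma$ with slope in $[0,3\eps]$, so $\ddc\zeta_\eps\ge-C\eps\,\omega_0$.

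Put $I_j:=\int_M\omega^j\wedge\omega_0^{n-j}$, and suppose that $I_j$ is finite for some $j<n$, as it is for $j=0$. The form $T:=\omega^j\wedge\omega_0^{n-j-1}$ is closed and nonnegative. Hence $\ddc\zeta_\eps\wedge T$ has integral zero, by Stokes's theorem, and is bounded below by $-C\eps\,\omega_0\wedge T$. It follows that $\int_M|\ddc\zeta_\eps\wedge T|\le2C\eps I_j$. Integrating by parts,
$$
\left|\int_M\zeta_\eps\,(\omega-\omega_0)\wedge T\right|=\left|\int_MK\,\ddc\zeta_\eps\wedge T\right|\le2C\eps I_j\sup|K|.
$$
Letting $\eps\downarrow0$, we get $I_{j+1}=I_j$ by monotone convergence. By induction, $I_n=I_0$.
\end{proof}

By \eqref{rho} and Proposition~\ref{prop:K}, the lemma applies with $X=\Sigma\times\Sigma$ and $\sigma=\rho$. The volume is therefore $\frac12\int_M\omega_0^2=(2\pi V)^2$, which proves Theorem~\ref{thm:vol}.

\subsection{Incompleteness of $\M_{(1,1)}(S^2_R)$}

\begin{theorem}\label{thm:inc}
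For $\tau=0$, the $L^2$ metric on $\M_{(1,1)}(S^2_R)$ is geodesically incomplete.
\end{theorem}

\begin{proof}
We use the classical length--area method. Fix $q$, and let $p$ range over a punctured coordinate disk $0<|t|\le1$ centred at $q$. By Proposition~\ref{prop:K}, the induced metric is $\lambda|\rd t|^2$ with $\lambda=\lambda_0+4K_{t\bar t}$, where $\lambda_0$ and the gradient of $K$ are bounded. By the divergence theorem, the annulus $\delta\le|t|\le2\delta$ has area at most $C\delta$ in this metric. Writing $t=re^{\ri\vartheta}$, the Cauchy--Schwarz inequality gives
$$
\int_0^{2\pi}\!\!\int_\delta^{2\delta}\sqrt\lambda\,\rd r\,\rd\vartheta\le\left(2\pi\log2\int_0^{2\pi}\!\!\int_\delta^{2\delta}\lambda\,r\,\rd r\,\rd\vartheta\right)^{1/2}\le C\sqrt\delta .
$$
Summing over $\delta=\frac12,\frac14,\frac18,\ldots$, we find that $\int_0^1\sqrt\lambda\,\rd r$ is finite for almost every $\vartheta$. Such a ray has finite length and leaves every compact subset of $M$. The result follows from the Hopf--Rinow theorem.
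\end{proof}

\section{Arbitrary genus and vortex numbers}\label{sec:gen}

Now let $\Sigma$ be any compact connected oriented Riemannian surface, of genus $g$ and area $V$. Let $k_\pm\ge0$, with $n:=k_++k_-\ge1$. We assume the strict Bradlow inequalities, which say that
$$
c:=\tau+\frac{2\pi(k_+-k_-)}{V}
$$
lies in $(-1,1)$. Each pair of disjoint effective divisors of degrees $k_\pm$ is then the zero and pole divisor of a solution of \eqref{vortex}, unique up to gauge; see \cite{SSY} for $\tau=0$, and \cite{Mun} or \cite[\S4.1]{GL} for $\tau\ne0$. Put $J_\pm:=2\pi(1\mp c)V$.

\begin{theorem}\label{thm:gen}
Under these assumptions,
\begin{equation}\label{genvol}
\Vol\M_{(k_+,k_-)}(\Sigma)=\sum_{j_+,j_-}\frac{g!\,(4\pi^2)^{j_++j_-}}{j_+!\,j_-!\,(g-j_+-j_-)!}\,\frac{J_+^{k_+-j_+}}{(k_+-j_+)!}\,\frac{J_-^{k_--j_-}}{(k_--j_-)!},
\end{equation}
where the sum runs over $0\le j_\pm\le k_\pm$ with $j_++j_-\le g$. If $k_+k_->0$, the moduli space is geodesically incomplete.
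\end{theorem}

\begin{proof}
Let $G\le0$ be a symmetric Green's function of $\Sigma$, so that $\Delta G(\cdot,y)=\delta_y-1/V$, and put $\rho:=e^{4\pi G}$. Near the diagonal, $\rho$ is $|z-z'|^2$ times a smooth positive function \cite[Ch.~II]{Lang}. Thus $\ddc\log\rho$ is bounded off the diagonal, $\int_\Sigma|\nabla_y\log\rho(\cdot,y)|$ is bounded uniformly in $y$, and $\Delta\log\rho=-4\pi/V$ in either variable, as before.

Label the cores by $(y_1,\ldots,y_n)\in X:=\Sigma^n$, with signs $s_l=+$ for vortices and $s_l=-$ for antivortices. Set
$$
P:=\prod_{s_l=+}\rho(\cdot,y_l),\qquad Q:=\prod_{s_l=-}\rho(\cdot,y_l),\qquad\sigma:=\prod_{s_l=+,\ s_{l'}=-}\rho(y_l,y_{l'}).
$$
Then $M:=\{\sigma>0\}$ is a branched cover of the moduli space, of degree $k_+!\,k_-!$, and we pull $g_{L^2}$ back to it.

The calculations of Sections~\ref{sec:model} and~\ref{sec:pot} change in two ways. First, $\Delta h=\tanh h+\tau$ away from the cores, so \eqref{taubes} becomes $\Delta f=\tanh h+c$. We accordingly add $cf$ to the integrand of \eqref{K}. Equations \eqref{K1} and \eqref{K2} are unaltered, so $K$ and $\rd K$ are still bounded, but now $\int_\Sigma m_\pm=(1\mp c)V/2$. Second, the term $\|\alpha\|^2_{L^2}$ must be retained in Lemma~\ref{lem:metric}. Hence
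\begin{equation}\label{g0}
g_{L^2}(v,v)=g_0(v,v)+4K_{t\bar t},\qquad g_0(v,v):=\sum_{l=1}^n\frac{J_{s_l}}{V}|\dot y_l|^2+\|\alpha\|_{L^2}^2 .
\end{equation}

To find $\alpha$, choose a basis $\theta_1,\ldots,\theta_g$ of holomorphic one-forms with $\frac\ri2\int_\Sigma\theta_b\wedge\bar\theta_{b'}=\delta_{bb'}$. Away from the cores we have $\alpha^{0,1}=-\ri\bar\partial\eta_0$, and the core $y_l$ contributes the pole $-s_l\dot z_l/(z-z_l)$ to $\eta_0$. Stokes's theorem therefore gives
$$
\int_\Sigma\alpha\wedge\theta_b=2\pi\Theta_b(v),\qquad\Theta_b(v):=\sum_ls_l\,\theta_b(\dot y_l).
$$
Since $\alpha$ is harmonic, $\alpha^{0,1}=-\ri\pi\sum_b\Theta_b(v)\bar\theta_b$, and so $\|\alpha\|^2_{L^2}=4\pi^2\sum_b|\Theta_b(v)|^2$. The $\Theta_b$ are closed holomorphic one-forms on $X$, so $g_0$ is a smooth K\"ahler metric on all of $X$.

If $k_+k_->0$, the proof of Theorem~\ref{thm:inc} now applies to a vortex moving in a small punctured disk about an antivortex, the other cores being fixed and distinct. In every case, Lemma~\ref{lem:mass} shows that the volume of the moduli space is $\Vol(X,g_0)/(k_+!\,k_-!)$.

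It remains to evaluate this. Write the metric of $\Sigma$ locally as $\Omega|\rd z|^2$, and $\theta_b$ as $\theta_b(z)\,\rd z$. The volume density of $g_0$ is the determinant of the matrix
$$
\frac{J_{s_l}\Omega(z_l)}{V}\,\delta_{ll'}+4\pi^2B_{ll'},\qquad B_{ll'}:=s_ls_{l'}\sum_b\theta_b(z_l)\overline{\theta_b(z_{l'})}.
$$
Expand it in the principal minors of $B$, in which the signs cancel. By the Cauchy--Binet formula, a principal minor of size $j$ is a sum of $\binom gj$ terms $|\det(\theta_b(z_l))|^2$. By orthonormality, each of these has integral $j!$ over $\Sigma^j$. Each index $l$ outside the minor contributes a factor $J_{s_l}$ on integration. Sorting the minors by their numbers $j_\pm$ of vortex and antivortex indices, we obtain
$$
\Vol(X,g_0)=\sum_{j_+,j_-}\binom{k_+}{j_+}\binom{k_-}{j_-}\frac{g!\,(4\pi^2)^{j_++j_-}}{(g-j_+-j_-)!}\,J_+^{k_+-j_+}J_-^{k_--j_-}.
$$
Division by $k_+!\,k_-!$ gives \eqref{genvol}.
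\end{proof}

The volume predicted in \cite[Conjecture 6.6]{RS} has the form \eqref{genvol}, with the trinomial coefficient $\binom g{j_+}\binom{g-j_+}{j_-}$ replaced by
$$
\binom g{j_+}\sum_\ell(-1)^\ell\binom{j_+}{\ell}\binom{g-\ell}{j_--\ell}.
$$
By inclusion--exclusion, the sum over $\ell$ counts the $j_-$-element subsets of a $g$-element set which avoid $j_+$ given elements. The two coefficients are therefore equal, and Theorem~\ref{thm:gen} proves the conjectured volume formula. We make no claim about the accompanying conjecture on total scalar curvature.

\end{document}
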